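# Arithmetic in Permissive-Nominal Logic, without nominal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowek and Gabbay give a finite theory in Permissive-Nominal Logic (PNL), and state that it derives the code of a first-order sequent exactly when first-order arithmetic derives the sequent. We give a short proof which uses only syntax and ordinary models of arithmetic.

The statement needs repair. Its conservativity half is true as printed, but the other half is false. We change one permission set, add one axiom, and show that neither amendment can be omitted. The same method gives cut-elimination and a corrected completeness theorem.

## 1. Introduction

First-order arithmetic has infinitely many induction axioms, yet we write them on one line. That line quantifies over a formula and binds a variable inside it. PNL was designed so that such a line can be a single axiom.

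One must then check that the finite theory says neither more nor less than the scheme. This is Theorem 5.21 of Dowek and Gabbay [DG], and it is our subject.

To show that the theory says no more, they develop permissive-nominal sets, with their theory of support and abstraction. They prove PNL sound for these, and build a model from functions on valuations. That the theory says no less is left to inspection.

Much less machinery suffices. Take a PNL term without unknowns and carry out its explicit substitutions: the result is a first-order term or formula. So we can let the PNL quantifiers range over terms, and read truth straight off a model of arithmetic. In the other direction, one substitution lemma replaces the inspection.

### Summary and overview

- Section 2 recalls PNL, and Section 3 proves it sound when quantifiers range over terms.
- Section 4 gives the printed theory $\mathsf T_0$ and an amended theory $\mathsf T$. The latter is also finite, and proves every axiom of $\mathsf T_0$.
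- Section 5 proves the **main theorem** (Theorem 5.7): arithmetic derives a sequent if and only if $\mathsf T$ derives its code. Conservativity of $\mathsf T_0$ follows. Proposition 5.8 refutes the other half of the printed statement.
- Section 6 treats cut-elimination and completeness. The main theorem does not depend on it.

Beyond elementary facts about binding, we assume only standard first-order logic, including Gödel's completeness theorem.

## 2. Permissive-Nominal Logic

### 2.1 Syntax

**Definition 2.1.** A **signature** has name sorts $\nu$ and base sorts $\tau$, which generate the sorts
$$\alpha::=\nu\mid\tau\mid(\alpha,\dots,\alpha)\mid[\nu]\alpha .$$
It also has term-formers $\mathsf f:(\alpha)\tau$ and proposition-formers $\mathsf P:\alpha$.

Each name sort has its own copy of $\mathbb Z$ as its **atoms**, and $\mathbb A^<$ is the set of negative atoms. A **permission set** is a set of atoms differing finitely from $\mathbb A^<$. The **permutations** $\pi$ are generated by the swappings $(c\ d)$ of atoms of equal sort, and by the **shifts**, each of which adds $1$ to all atoms of one sort.

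An **unknown** $X$ has a sort and a permission set $\mathit{pmss}(X)$. There are countably infinitely many of each kind.

**Definition 2.2.** **Terms** and **propositions** are the well-sorted expressions
$$r::=c\mid\pi{\cdot}X\mid(r,\dots,r)\mid\mathsf f(r)\mid[c]r,
\qquad
\phi::=\mathsf P(r)\mid\bot\mid\phi\Rightarrow\phi\mid\forall X.\phi .$$
Other connectives are abbreviations. Free atoms $\mathit{fa}(r)$ are as usual, with $[c]$ binding $c$ and $\mathit{fa}(\pi{\cdot}X)=\pi{\cdot}\mathit{pmss}(X)$. A permutation renames all atoms, composes with the $\pi$ in $\pi{\cdot}X$, and passes through $\forall X$.

Syntax is taken up to $\alpha$-equivalence. So bound unknowns may be renamed, and $\pi{\cdot}X$ depends only on the restriction of $\pi$ to $\mathit{pmss}(X)$. For $c\ne d$, we have $[c]r=[d]s$ exactly when $d\notin\mathit{fa}(r)$ and $s=(d\ c){\cdot}r$.

Say $r$ **fits** $X$ when it has the sort of $X$ and $\mathit{fa}(r)\subseteq\mathit{pmss}(X)$. A **substitution** $\theta$ sends each unknown to a term that fits it. It acts by $(\pi{\cdot}X)\theta=\pi{\cdot}\theta(X)$, and may capture atoms but not unknowns.

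Structural inductions give
$$\mathit{fa}(\pi{\cdot}r)=\pi{\cdot}\mathit{fa}(r),\qquad \mathit{fa}(r\theta)\subseteq\mathit{fa}(r),\qquad(\pi{\cdot}\phi)\theta=\pi{\cdot}(\phi\theta),$$
and $\pi{\cdot}r=r$ whenever $\pi$ fixes $\mathit{fa}(r)$ pointwise.

### 2.2 Sequents and derivability

**Definition 2.3.** A **sequent** $\Phi\vdash\Psi$ is a pair of finite sets of propositions. The rules are the classical $(\bot\mathrm L)$, $({\Rightarrow}\mathrm L)$, $({\Rightarrow}\mathrm R)$ and $(\mathrm{Cut})$, together with
$$
\frac{}{\Phi,\phi\vdash\pi{\cdot}\phi,\Psi}\,(\mathrm{Ax})
\qquad
\frac{\Phi,\phi[X{:=}r]\vdash\Psi}{\Phi,\forall X.\phi\vdash\Psi}\,(\forall\mathrm L)
\qquad
\frac{\Phi\vdash\phi,\Psi}{\Phi\vdash\forall X.\phi,\Psi}\,(\forall\mathrm R).
$$
In $(\forall\mathrm L)$, $r$ must fit $X$. In $(\forall\mathrm R)$, $X$ must not be free in $\Phi,\Psi$.

So ordinary classical reasoning is available, provided that instances fit. Also, a theory proves $\phi$ if and only if it proves $\pi{\cdot}\phi$, by (Ax) and (Cut). We call this **equivariance**.

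## 3. Herbrand semantics

**Definition 3.1.** A **Herbrand interpretation** consists of a set $U$ of unknowns and a set $H$ of atomic propositions closed under permutations. A **value** for $X$ is a term that fits $X$ and has all its unknowns in $U$. We require every unknown to have a value.

Define **truth** by recursion on the number of connectives and quantifiers:

- $\mathsf P(r)$ is true when it belongs to $H$.
- $\bot$ and $\Rightarrow$ follow their truth tables.
- $\forall X.\phi$ is true when $\phi[X{:=}s]$ is true for every value $s$ for $X$.

**Lemma 3.2 (Soundness).** *Suppose $\Phi\vdash\Psi$ is derivable and its free unknowns lie in $U$. If every member of $\Phi$ is true, then so is some member of $\Psi$.*

*Proof.* By induction, $\phi$ and $\pi{\cdot}\phi$ have the same truth value. The atomic case is the closure of $H$, and the quantifier case is $(\pi{\cdot}\phi)[X{:=}s]=\pi{\cdot}(\phi[X{:=}s])$.

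We now show, by induction on an arbitrary derivation, that the conclusion holds for $\Phi\theta\vdash\Psi\theta$ whenever $\theta$ sends every unknown to a value. The first paragraph handles (Ax). Truth tables handle (Cut) and the propositional rules.

Write $\theta_s$ for $\theta$ modified to send $X$ to $s$. Then $(\forall X.\phi)\theta$ is true exactly when $\phi\theta_s$ is true for every value $s$.

- For $(\forall\mathrm L)$ take $s=r\theta$. This is a value because $\mathit{fa}(r\theta)\subseteq\mathit{fa}(r)$, and $\phi\theta_s=\phi[X{:=}r]\theta$.
- For $(\forall\mathrm R)$ apply the inductive hypothesis to each $\theta_s$, which agrees with $\theta$ on $\Phi,\Psi$.

Finally, take $\theta$ to be the identity on $U$. ∎

## 4. Specifying arithmetic

### 4.1 The first-order theory

**Definition 4.1.** The language $\mathcal L$ has atoms $x,y,\dots$ as its variables, the **operators** $0,\mathsf{succ},+,*,=,\bot,\Rightarrow$, and the quantifier $\forall$. We use $t$ for terms, $\xi,\chi$ for formulas up to renaming of bound variables, and $e$ for either.

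The theory $\mathsf{arithmetic}$, in first-order logic with equality, consists of the universal closures of two **successor axioms**, four **equations**, and all instances of **induction**:
$$
\begin{gathered}
\mathsf{succ}(x)=0\Rightarrow\bot\qquad \mathsf{succ}(x)=\mathsf{succ}(y)\Rightarrow x=y\\
x+0=x\qquad x+\mathsf{succ}(y)=\mathsf{succ}(x)+y\qquad x*0=0\qquad x*\mathsf{succ}(y)=(x*y)+y\\
\xi[x{:=}0]\Rightarrow\bigl(\forall x.(\xi\Rightarrow\xi[x{:=}\mathsf{succ}(x)])\bigr)\Rightarrow\forall x.\xi .
\end{gathered}
$$

The last equation is as in [DG]; its final $y$ is presumably meant to be $x$. Everything below works for either version.

### 4.2 The signature and the axioms

**Definition 4.2.** The signature $\dot{\mathcal L}$ has one name sort $\nu$, and base sorts $\iota$ (terms) and $o$ (formulas). Its term-formers are a dotted copy of each operator, with the evident sorts, and
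$$\mathsf{var}:(\nu)\iota,\qquad\dot\forall:([\nu]o)o,\qquad\mathsf{sub}_\iota:([\nu]\iota,\iota)\iota,\qquad\mathsf{sub}_o:([\nu]o,\iota)o .$$
Write $r[c\mapsto s]$ for $\mathsf{sub}([c]r,s)$. The proposition-formers are $\epsilon:o$ and a binary $\approx$ on each base sort.

The **code** $\dot e$ is obtained from $e$ by dotting the operators and writing $\mathsf{var}(x)$ for $x$ and $\dot\forall[x]$ for $\forall x$. For a finite first-order sequent, $(\Xi\vdash\Theta)^{\cdot}$ is $\epsilon(\dot\xi)$, where $\xi$ is the universal closure of $\bigwedge\Xi\Rightarrow\bigvee\Theta$.

**Definition 4.3.** Fix atoms $a\in\mathbb A^<$ and $b\notin\mathbb A^<$. Below, unknowns are universally quantified, take each base sort that makes sense, and have permission set $\mathbb A^<$ unless stated otherwise. The symbol $\mathit{op}$ ranges over the dotted operators with at least one argument. The theory $\mathsf T_0$ of [DG, Figures 3–6] has four groups of axioms.

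$\mathsf{EQU}$:
$$
\begin{array}{ll}
(\mathrm{refl})&X\approx X\\
(\mathrm{cong})&\bigwedge_i X'_i\approx X_i\Rightarrow\mathit{op}(\vec X')\approx\mathit{op}(\vec X)\\
&Z'\approx Z\Rightarrow\dot\forall[a]Z'\approx\dot\forall[a]Z\\
&X'\approx X\wedge Y'\approx Y\Rightarrow X'[a\mapsto Y']\approx X[a\mapsto Y]\\
({\approx}o)&Z'\approx Z\Rightarrow(\epsilon(Z')\Leftrightarrow\epsilon(Z))\\
({\approx}\iota)&X'\approx X\Rightarrow\epsilon(X'\doteq X)
\end{array}
$$

$\mathsf{SUB}$, where $\mathit{pmss}(Z)=(b\ a){\cdot}\mathbb A^<$:
$$
\begin{array}{ll}
(\mathrm{subvar})&\mathsf{var}(a)[a\mapsto X]\approx X\\
(\mathrm{sub}\#)&Z[a\mapsto X]\approx Z\\
(\mathrm{subop})&\mathit{op}(Y_1,\dots,Y_n)[a\mapsto X]\approx\mathit{op}(Y_1[a\mapsto X],\dots,Y_n[a\mapsto X])\\
(\mathrm{sub}\forall)&(\dot\forall[b]Z)[a\mapsto X]\approx\dot\forall[b](Z[a\mapsto X])\\
(\mathrm{subid})&X[a\mapsto\mathsf{var}(a)]\approx X
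\end{array}
$$

$\mathsf{FOL}$:
$$
\begin{array}{ll}
(\dot\bot)&\epsilon(\dot\bot)\Rightarrow\bot\\
(\dot\Rightarrow)&\epsilon(Z'\mathbin{\dot\Rightarrow}Z)\Leftrightarrow(\epsilon(Z')\Rightarrow\epsilon(Z))\\
(\dot\forall)&\epsilon(\dot\forall[a]Z)\Leftrightarrow\forall X.\epsilon(Z[a\mapsto X])
\end{array}
$$

$\mathsf{ARITH}$: the successor axioms and the equations, written with unknowns, dotted function symbols and $\approx$; and
$$
(\mathrm{PInd})\quad
\epsilon(Z[a\mapsto\dot0])\Rightarrow
\bigl(\forall X.(\epsilon(Z[a\mapsto X])\Rightarrow\epsilon(Z[a\mapsto\dot{\mathsf{succ}}(X)]))\bigr)\Rightarrow
\forall X.\epsilon(Z[a\mapsto X]).
$$

We have supplied two details that [DG] leaves implicit: the $\mathsf{var}$ in the code of a variable, and the permission set of $X$ in $(\dot\forall)$.

### 4.3 Two amendments

**Definition 4.4.** Let $\kappa$ be the conjunction of the universal closures of the two successor axioms and the five equality axioms of $\mathcal L$ (reflexivity, and congruence for $\mathsf{succ}$, $+$, $*$ and $=$). Obtain $\mathsf T$ from $\mathsf T_0$ as follows:

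1. In $(\mathrm{sub}\forall)$, give $Z$ the permission set $\mathbb A^<\cup\{b\}$.
2. Add the axiom $\epsilon(\dot\kappa)$.

**Remark 4.5.** The printed $(\mathrm{sub}\forall)$ forbids $a$ in $Z$, so it moves only vacuous substitutions under a quantifier. It is an instance of the amended axiom, so $\mathsf T$ proves all of $\mathsf T_0$.

The second amendment is needed because $\mathsf T_0$ has no way to use a hypothesis $\epsilon(r\doteq s)$ as an equation. It adds only something that [DG] already claims to be derivable, since $\kappa$ is a theorem of arithmetic.

## 5. The two theories agree

### 5.1 From first-order logic to PNL

**Lemma 5.1.**

1. *Given finitely many terms, some permutation takes all their free atoms into $\mathbb A^<\setminus\{a\}$.*
2. *$\mathsf T$ proves every instance of its $\mathsf{EQU}$ and $\mathsf{SUB}$ axioms in which $a,b$ are replaced by distinct atoms $c,d$ and the unknowns by terms of the right sorts, subject to two conditions. In $(\mathrm{sub}\#)$, $c$ is not free in the term for $Z$. In $(\mathrm{sub}\forall)$, $d$ is not free in the term for $X$.*

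*Proof.* The free atoms of a term are bounded above, so for part 1 use a large negative power of the shift.

For part 2, equivariance and part 1 let us assume that $c$, $d$ and the free atoms of the terms all lie in $\mathbb A^<\setminus\{a\}$. Apply $(a\ c)$, and for $(\mathrm{sub}\forall)$ also $(b\ d)$. Now the atoms are those of the axiom and each term fits its unknown, so $(\forall\mathrm L)$ applies. ∎

Write $r\sim s$ when there is a chain $r=r_0,\dots,r_n=s$ with $\mathsf T\vdash r_i\approx r_{i+1}$ for each $i<n$. By (refl) and (cong), changing one argument at a time, $\sim$ is preserved by the dotted operators and by $\dot\forall[c]$. By $({\approx}o)$, if $r\sim s$ at sort $o$ then $\mathsf T\vdash\epsilon(r)\Leftrightarrow\epsilon(s)$.

**Definition 5.2.** An **environment** $\sigma$ is a finite map from variables to PNL terms of sort $\iota$. Write $\mathit{fa}(\sigma)$ for the set of free atoms of these terms. When $\sigma$ covers the free variables of $e$, define $e^\sigma$ by dotting the operators and setting
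$$x^\sigma=\sigma(x),\qquad(\forall x.\xi)^\sigma=\dot\forall[c]\,\xi^{\sigma[x:=\mathsf{var}(c)]}\quad\text{for any }c\notin\mathit{fa}(\sigma).$$

This is ordinary capture-avoiding substitution into $\dot e$, and it has the usual properties. It depends neither on the choice of $c$ nor on $\sigma(x)$ for $x$ not free in $e$. For a sentence it gives the code. Also
$$\mathit{fa}(e^\sigma)\subseteq\mathit{fa}(\sigma),\qquad\pi{\cdot}e^\sigma=e^{\pi\cdot\sigma},\qquad(e[x{:=}t])^\sigma=e^{\sigma[x:=t^\sigma]}.$$

**Lemma 5.3.** *If $c\notin\mathit{fa}(\sigma)$, then $e^{\sigma[x:=\mathsf{var}(c)]}[c\mapsto s]\sim e^{\sigma[x:=s]}$ for every $s:\iota$.*

*Proof.* By induction on $e$, using Lemma 5.1(2).

- If $e$ is $x$, use (subvar). If it is another variable, $0$ or $\bot$, use $(\mathrm{sub}\#)$.
- If $e$ is an operator applied to arguments, use (subop) and the inductive hypothesis.
- If $e$ is $\forall y.\xi$ with $y\ne x$, choose $d\notin\mathit{fa}(\sigma)\cup\mathit{fa}(s)\cup\{c\}$ and put $\sigma'=\sigma[y{:=}\mathsf{var}(d)]$. By $(\mathrm{sub}\forall)$ and the inductive hypothesis,
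$$
\bigl(\dot\forall[d]\,\xi^{\sigma'[x:=\mathsf{var}(c)]}\bigr)[c\mapsto s]
\sim\dot\forall[d]\bigl(\xi^{\sigma'[x:=\mathsf{var}(c)]}[c\mapsto s]\bigr)
\sim\dot\forall[d]\,\xi^{\sigma'[x:=s]}.\qquad∎
$$

**Proposition 5.4.** *If $\mathsf{arithmetic}$ proves a formula $\zeta$, then $\mathsf T\vdash\epsilon(\zeta^\sigma)$ for every environment $\sigma$ covering its free variables.*

*Proof.* We induct on a derivation in a standard Hilbert system, whose axioms and rules are listed below. At each step, extend $\sigma$ to cover the formulas involved. By equivariance and Lemma 5.1(1), assume $\mathit{fa}(\sigma)\subseteq\mathbb A^<\setminus\{a\}$.

Given $\xi$ and $x$, put $r=\xi^{\sigma[x:=\mathsf{var}(a)]}$. Then $\mathit{fa}(r)\subseteq\mathbb A^<$ and $(\forall x.\xi)^\sigma=\dot\forall[a]r$. Let $X:\iota$ be a fresh unknown with permission set $\mathbb A^<$. By Lemma 5.3 and $(\dot\forall)$ respectively, $\mathsf T$ proves
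$$\epsilon(r[a\mapsto s])\Leftrightarrow\epsilon(\xi^{\sigma[x:=s]})\quad\text{for every }s:\iota,\tag{1}$$
$$\epsilon((\forall x.\xi)^\sigma)\Leftrightarrow\forall X.\epsilon(r[a\mapsto X]).\tag{2}$$
By $(\dot\bot)$ and $(\dot\Rightarrow)$, $\epsilon$ commutes with the connectives, and we use this silently.

- *Tautologies and modus ponens.* These follow by propositional reasoning.
- *The axiom $(\forall x.\xi)\Rightarrow\xi[x{:=}t]$.* Instantiate $X$ in (2) to $t^\sigma$, which fits it, and use (1).
- *From $\chi\Rightarrow\xi$ infer $\chi\Rightarrow\forall x.\xi$, where $x$ is not free in $\chi$.* The inductive hypothesis at $\sigma[x{:=}X]$ gives $\epsilon(\chi^\sigma)\Rightarrow\epsilon(\xi^{\sigma[x:=X]})$. Use (1), $(\forall\mathrm R)$ and (2).
- *The axiom $\kappa$.* This is the second amendment.
- *The four equations, with free variables.* Instantiate the matching axiom of $\mathsf{ARITH}$ using $\sigma$, and apply $({\approx}\iota)$.
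- *Induction for $\xi$, with free parameters.* Apply (1) and (2) both to $\xi$ and to $\xi\Rightarrow\xi[x{:=}\mathsf{succ}(x)]$. The goal becomes
$$\epsilon(\xi^{\sigma[x:=\dot0]})\Rightarrow\bigl(\forall X.(\epsilon(\xi^{\sigma[x:=X]})\Rightarrow\epsilon(\xi^{\sigma[x:=\dot{\mathsf{succ}}(X)]}))\bigr)\Rightarrow\forall X.\epsilon(\xi^{\sigma[x:=X]}).$$
By (1) this is equivalent to (PInd) with $r$ for $Z$. ∎

### 5.2 From PNL to first-order logic

Fix a model $M$ of $\mathsf{arithmetic}$. Add each $m\in M$ as a constant to $\mathcal L$, and as a constant of sort $\iota$ to $\dot{\mathcal L}$. Call a PNL term **ground** when it has no unknowns.

**Definition 5.5.** The **erasure** $|r|$ of a ground term of base sort is the first-order term or formula obtained by removing the dots from operators and setting
$$|\mathsf{var}(c)|=c,\qquad|m|=m,\qquad|\dot\forall[c]r|=\forall c.|r|,\qquad\bigl|r[c\mapsto s]\bigr|=|r|\bigl[c{:=}|s|\bigr].$$
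The last substitution is capture-avoiding.

These clauses are exhaustive, since a ground term of name, tuple or abstraction sort is an atom, tuple or abstraction. By induction, erasure commutes with permutations and the free variables of $|r|$ lie in $\mathit{fa}(r)$. So erasure respects $\alpha$-equivalence. Clearly $|\dot\xi|=\xi$.

Let $\rho_0$ assign $0$ to every variable. Take $U=\varnothing$, and let $H$ consist of the following ground propositions:

- $r\approx s$, when $|r|$ and $|s|$ evaluate equally in $M$ under every assignment;
- $\epsilon(r)$, when $|r|$ holds in $M$ under $\rho_0$.

Since $\rho_0$ is constant, $H$ is closed under permutations. Every unknown has a value built from permitted atoms, $\dot0$ and $\dot\bot$. So this is a Herbrand interpretation.

**Lemma 5.6.** *Every axiom of $\mathsf T$ is true in this interpretation.*

*Proof.* For $\mathsf{EQU}$: evaluating equally under every assignment is reflexive, and is preserved by operators, quantification and substitution. It implies evaluating equally under $\rho_0$.

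For $\mathsf{SUB}$: the two sides of any ground instance have the same erasure. The permission sets ensure that $a$ is not free in the term for $Z$ in $(\mathrm{sub}\#)$, and that $b$ is not free in the term for $X$ in $(\mathrm{sub}\forall)$.

The axioms $(\dot\bot)$ and $(\dot\Rightarrow)$ are truth tables. The first six axioms of $\mathsf{ARITH}$, and $\epsilon(\dot\kappa)$, are true because $M$ satisfies the successor axioms, the equations and the equality axioms.

For $(\dot\forall)$ and (PInd), let $r$ be a value for $Z$ and put
$$D=\{m\in M\mid |r|\text{ holds under }\rho_0[a{:=}m]\}.$$
Then $\epsilon(r[a\mapsto s])$ is true exactly when $|s|$ evaluates under $\rho_0$ to an element of $D$. Every constant $m$ is a value for $X$. So both sides of $(\dot\forall)$ say that $D=M$. Likewise (PInd) says that $D=M$ if $D$ contains $0$ and is closed under successor. This holds because $D$ is definable in $M$ with parameters. ∎

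**Theorem 5.7.** *For every first-order sequent $\Xi\vdash\Theta$ of $\mathcal L$,*
$$\mathsf{arithmetic},\Xi\vdash\Theta\ \text{ in first-order logic}\quad\Longleftrightarrow\quad\mathsf T\vdash(\Xi\vdash\Theta)^{\cdot}\ \text{ in PNL}.$$
*The right-to-left implication also holds for $\mathsf T_0$.*

*Proof.* Let $\xi$ be the universal closure of $\bigwedge\Xi\Rightarrow\bigvee\Theta$. The left-hand side says that $\mathsf{arithmetic}$ proves $\xi$. If it does, then $\mathsf T\vdash\epsilon(\dot\xi)$ by Proposition 5.4.

Conversely, suppose $\mathsf T\vdash\epsilon(\dot\xi)$ and let $M$ be any model of $\mathsf{arithmetic}$. By Lemmas 3.2 and 5.6, $\epsilon(\dot\xi)$ is true, which means that $M$ satisfies $\xi$. By Gödel's completeness theorem, $\mathsf{arithmetic}$ proves $\xi$.

The last claim follows because $\mathsf T$ proves all of $\mathsf T_0$. ∎

### 5.3 Why the amendments are needed

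**Proposition 5.8.** *The left-to-right implication of Theorem 5.7 fails if either amendment is omitted. In particular it fails for $\mathsf T_0$.*

*Proof.* Take $M=\mathbb N$, with $*$ defined by its two equations. In each case we change one clause of Definition 5.5. Erasure still commutes with permutations and creates no free variables, so we still obtain a Herbrand interpretation. The proof of Lemma 5.6 is unchanged for axioms that do not mention the affected symbol.

*Without the second amendment.* Let $|r\doteq s|$ be $\bot\Rightarrow\bot$. The axioms that mention $\doteq$ are $({\approx}\iota)$ and one case each of (cong) and (subop), and these are now trivially true. But the code of the theorem $\forall x.\neg(\mathsf{succ}(x)=0)$ erases to a false sentence.

*Without the first amendment.* Let $|\dot\forall[c]r|$ be $\forall c.|r|$ with $0$ substituted for all its free variables.

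- Congruence for $\dot\forall$ remains true. So does $(\dot\forall)$, because $\epsilon$ consults only $\rho_0$.
- The printed $(\mathrm{sub}\forall)$ is true. Since $a$ is not free in the term for $Z$, both sides have the same erasure.
- $\epsilon(\dot\kappa)$ is true. Each conjunct of $\kappa$ is a true universal sentence, and its code erases to a universally quantified instance of it.

But the code of the theorem $\neg\forall x.\forall y.(x=0)$ erases to the false sentence $\neg\forall x.\forall y.(0=0)$.

In each case Lemma 3.2 shows that $\epsilon$ of the code is not derivable. ∎

In both counterexamples $\approx$ is an equivalence relation. So adding symmetry and transitivity to $\mathsf{EQU}$ would not help.

## 6. Cut-elimination and completeness

Herbrand interpretations also give the other principal results of [DG], namely Theorems 7.7 and 3.45. Here the signature is any countable one, as in their completeness proof.

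### 6.1 Cut-elimination

**Lemma 6.1.** *Let $U$ be either the set of all unknowns or the set of unknowns of base sort. Suppose that every unknown in $\Phi\vdash\Psi$, free or bound, lies in $U$, and that this sequent has no cut-free derivation. Then some Herbrand interpretation $(U,H)$ makes all of $\Phi$ true and all of $\Psi$ false.*

*Proof.* Every unknown has a value built from permitted atoms and unknowns of base sort.

List all pairs $(\phi,r)$ of a proposition and a term, each infinitely often. Starting from $\Phi\vdash\Psi$, build an increasing chain of sequents without cut-free derivations. At stage $(\phi,r)$, if $\phi$ is an implication or quantification in the current sequent, apply its rule backwards, retaining $\phi$. Pass to a premise that has no cut-free derivation. For $(\forall\mathrm L)$ use $r$, skipping the stage unless $r$ is a value for the bound unknown. For $(\forall\mathrm R)$ use a fresh unknown in $U$.

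Let $\Phi_\omega$ and $\Psi_\omega$ be the unions of the two sides. Let $H$ be the closure under permutations of the atomic members of $\Phi_\omega$. No sequent in the chain is an instance of (Ax) or $(\bot\mathrm L)$, so $H$ is disjoint from $\Psi_\omega$ and $\bot\notin\Phi_\omega$. By construction:

- If $\phi\Rightarrow\psi$ is in $\Phi_\omega$, then $\phi\in\Psi_\omega$ or $\psi\in\Phi_\omega$. If it is in $\Psi_\omega$, then $\phi\in\Phi_\omega$ and $\psi\in\Psi_\omega$.
- If $\forall X.\phi$ is in $\Phi_\omega$, then so are all its instances at values. If it is in $\Psi_\omega$, then so is one such instance.

By induction on propositions, the members of $\Phi_\omega$ are true and those of $\Psi_\omega$ are false. ∎

**Theorem 6.2.** *Every derivable sequent has a cut-free derivation.*

*Proof.* Otherwise Lemma 6.1, with $U$ the set of all unknowns, contradicts Lemma 3.2. ∎

### 6.2 Completeness

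We recall the models of [DG]. A permission set **supports** $x$ when every finite permutation fixing that set pointwise fixes $x$. A **permissive-nominal set** is a set with a permutation action in which every element has a supporting permission set. The intersection of these sets is $\mathit{supp}(x)$.

A **model** interprets base sorts by nonempty permissive-nominal sets, name sorts by their atoms, and tuple sorts by products. It interprets $[\nu]\alpha$ by abstractions $[c]x$, whose equality is as in Definition 2.2 with $\mathit{supp}$ for $\mathit{fa}$. Formers denote maps that commute with permutations, and $X$ ranges over the elements $x$ with $\mathit{supp}(x)\subseteq\mathit{pmss}(X)$.

**Example 6.3.** For these models, unrestricted completeness is false. Take $\mathsf P:\nu$ and $X:\nu$. Then $\mathsf P(a)\Rightarrow\forall X.\mathsf P(X)$ is valid, since permutations act transitively on the atoms of sort $\nu$. But it is false when $U$ contains all unknowns and $H=\{\mathsf P(c)\mid c\text{ an atom}\}$. By Lemma 3.2 it is not derivable.

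**Theorem 6.4.** *If every unknown in $\phi$ has base sort and $\phi$ is valid in all models, then $\phi$ is derivable.*

*Proof.* Suppose $\phi$ is not derivable. Take $(U,H)$ from Lemma 6.1, with $U$ the unknowns of base sort, and consider the terms whose unknowns lie in $U$.

A permission set $S$ containing $\mathit{fa}(r)$ supports $r$. If instead $c\in\mathit{fa}(r)\setminus S$, then swapping $c$ with an atom outside $S\cup\mathit{fa}(r)$ fixes $S$ pointwise and changes $r$. Hence $\mathit{supp}(r)=\mathit{fa}(r)$.

By the choice of $U$, the terms of name, tuple and abstraction sort are exactly the atoms, tuples and abstractions. So we obtain a model by interpreting each sort by its terms, $\mathsf f$ by $r\mapsto\mathsf f(r)$, and $\mathsf P$ by membership of $H$.

In this model each unknown ranges over its values, and under a valuation $\theta$ a term $r$ denotes $r\theta$. By induction, $\psi$ holds under $\theta$ exactly when $\psi\theta$ is true. A valuation that is the identity on $U$ therefore refutes $\phi$. ∎

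**Remark 6.5.** In [G], Gabbay asks only that atoms, tuples and abstractions *embed* in the denotations of their sorts. With models relaxed in that way, the same proof with $U$ the set of all unknowns gives completeness for every proposition.

## 7. Related work

**The original proof.** The logic, the theory $\mathsf T_0$ and the statement of the main theorem are due to Dowek and Gabbay. Three ideas in Subsection 5.2 come from their Subsection 5.4: naming the elements of $M$ by constants, reading $\approx$ as agreement under all assignments, and evaluating $\epsilon$ at $\rho_0$. Lemma 5.3 is a version, for environments, of their Lemma 5.5.

Our simplification is to apply these ideas directly to ground terms. This removes the semantic development of their Subsections 3.1–3.3, and the construction and verification of a permissive-nominal model. Our numbering and our counterexamples refer to the arXiv text of [DG]; we have not compared other versions.

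**Herbrand models.** Cheney [C] developed Herbrand models for nominal logic. Section 3 adapts that familiar kind of semantics to permission sets. Lemma 6.1 is the classical Beth–Hintikka–Schütte construction (see [S]), with the atomic facts closed under permutations.

**Truth predicates.** Finite axiomatisation by way of a truth definition goes back to Kleene [K] and to Craig and Vaught [CV]. Schoisswohl and Kovács [SK] replace induction by one axiom in many-sorted first-order logic. They too prove conservativity by interpreting a sort of formulas by syntax. Their environments are objects of the theory, whereas ours appear only in the proof.

## 8. Further remarks

Proposition 5.4 does not use (subid), congruence for $\mathsf{sub}$, or the two successor axioms of $\mathsf{ARITH}$. So these may be deleted from $\mathsf T$ without affecting Theorem 5.7. Conversely, we may add any closed propositions that are true in all the interpretations of Subsection 5.2, such as symmetry and transitivity of $\approx$.
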